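\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Aff{\operatorname{Aff}}
\renewcommand\l{\lambda}
\renewcommand\a{\alpha}
\newcommand\s{\sigma}
\newcommand\e{\varepsilon}

\begin{document}

\title[Maximal entropy and group growth]{Maximal entropy of Bernoulli convolutions and growth in derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Garsia entropy of an algebraic number is at most the logarithm of its Mahler measure, and Breuillard and Varj\'u asked whether equality can occur. We show that, for a unit which is not a root of unity, equality requires at least four conjugates on the unit circle. It also forces these conjugates to satisfy a lower bound of Baker type for sums of any fixed number of their powers. Thus full dimension of a single Salem Bernoulli convolution would imply a Diophantine inequality of a kind for which we know no proof. We also show that Lehmer's conjecture is equivalent to a uniform lower bound on the exponential growth of solvable groups of derived length three with finite abelianization. These are partial answers to the questions of Breuillard and Varj\'u.
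\end{abstract}

\maketitle

\section{Introduction}

Let $\l$ be a non-zero algebraic number, and let $\xi_0,\xi_1,\ldots$ be independent and uniformly distributed on $\{0,1\}$. The \emph{Garsia entropy} of $\l$ is
\[
h_\l=\lim_{n\to\infty}\frac{H(X_n)}{n},\qquad X_n=\sum_{i=0}^{n-1}\xi_i\l^i,
\]
where $H$ denotes Shannon entropy and $\log$ is taken in base $2$. When $1/2<\l<1$, the law $\mu_\l$ of the infinite sum is the Bernoulli convolution with parameter $\l$, up to an affine change of variable. Hochman's theorem \cite{Ho} then gives $\dim\mu_\l=\min\{1,h_\l/|\log\l|\}$.

Breuillard and Varj\'u \cite[Theorem 5]{BV} compared $h_\l$ with the Mahler measure $M_\l$. They found an absolute constant $0<c_0\le1$ such that
\begin{equation}\label{bv}
c_0\min\{1,\log M_\l\}\le h_\l\le\min\{1,\log M_\l\}.
\end{equation}
They deduced that Lehmer's conjecture is equivalent to a uniform lower bound on the exponential growth of linear groups of a given dimension. Their paper ends with questions on both subjects, which we take up here.

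The first question is whether $h_\l=\log M_\l$ can hold. The interesting case is that of a unit, since otherwise $h_\l=1$. If $\l^{-1}\in(1,2)$ is a Salem number, equality is equivalent to $\dim\mu_\l=1$, and this is \cite[Problem 3]{BV}. Equality fails for units with no conjugate on the unit circle that are not roots of unity \cite[Proposition 7]{BV}; for Pisot numbers this goes back to Garsia \cite{Ga}. For the two quartic Salem numbers in $(1,2)$, singularity was recently proved in \cite{OAI}, and Cheng, Fang, Ma and Zhang \cite{CFMZ1,CFMZ2} proved that the dimension is less than $1$. Our first result contains these statements.

\begin{theorem}\label{onepair}
Let $\l$ be an algebraic unit, not a root of unity, with at most one pair of conjugates on the unit circle. Then $h_\l<\log M_\l$.
\end{theorem}

Our main result concerns all the remaining units, among them every Salem number of degree at least six. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

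\begin{theorem}\label{main}
Let $\l$ be an algebraic unit, not a root of unity, such that $h_\l=\log M_\l$. Then there is $C=C(\l)$ with the following property. Let $L\ge4$, and let $P\in\Z[x]$ have degree at most $L$ and length at most $N$, with $P(\l)\neq0$. Then
\begin{equation}\label{dioph}
\max_\omega|P(\omega)|\ge L^{-CN^3\log\log L},
\end{equation}
where $\omega$ runs over the conjugates of $\l$ on the unit circle.
\end{theorem}

For $P=x^L-1$, a bound $L^{-C}$ follows from Baker's theorem \cite{Ba}. For an arbitrary fixed number of terms, the best lower bounds we know have the form $2^{-\e L}$. They come from the subspace theorem and are ineffective \cite{Ev}. The following corollary therefore identifies an obstacle to proving regularity at Salem parameters.

\begin{corollary}
Let $\l^{-1}\in(1,2)$ be a Salem number. If $\dim\mu_\l=1$, and in particular if $\mu_\l$ is absolutely continuous, then \eqref{dioph} holds.
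\end{corollary}

We turn to groups. For a finite generating set $S$, put $\rho_S=\lim\frac1n\log|S^n|$. Solvable groups that are not virtually nilpotent have uniform exponential growth \cite{Os}. No bound holds for all of them at once, as shown in \cite{BC} using examples from \cite{GH}. Problems 1 and 2 of \cite{BV} ask whether a bound on the derived length restores uniformity, given Lehmer's conjecture. The metabelian case follows from \eqref{bv}. In larger derived length, one first has to pass to a subgroup of uncontrolled finite index. We remove this loss when the subgroup is the commutator subgroup.

Let $\Aff(K)$ be the group of maps $z\mapsto\l z+t$, $\l\ne0$, of a field $K$. We call $\l$ the \emph{multiplier} of the map. Suppose $\l\in K^\times$ is not a root of unity. We put $m(\l)=\min\{1,\log M_\l\}$ if $\l$ is an algebraic number in characteristic $0$, and $m(\l)=1$ otherwise.

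\begin{theorem}\label{growth}
Let $\Gamma$ be generated by a finite symmetric set $S$. Let $\psi:[\Gamma,\Gamma]\to\Aff(K)$ be a homomorphism whose image is non-abelian and has a multiplier that is not a root of unity. Then, for some such multiplier $\l$,
\[
\rho_S\ge\frac{c_0}{100}\,m(\l).
\]
\end{theorem}

\begin{corollary}\label{equi}
Consider the solvable groups $\Gamma$ of derived length at most $3$ such that $[\Gamma,\Gamma]$ is finitely generated and not virtually nilpotent. Lehmer's conjecture is equivalent to the existence of $c>0$ such that $\rho_S\ge c$ for every finite symmetric generating set $S$ of every such group. The same equivalence holds for the subclass of groups with finite abelianization. Unconditionally, if such a group is polycyclic of Hirsch length $h$, then $\rho_S\ge c(\log 2h)^{-3}$ with $c>0$ absolute.
\end{corollary}

These results fall short of solving either problem. We do not determine $\dim\mu_\l$ for any Salem number of degree at least six. The growth problem remains open in derived length at least four, for non-symmetric generating sets, and in one case of derived length three.

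Two ideas in the first part are taken from \cite{CFMZ1,CFMZ2}, where they are developed for quartic Salem numbers. One is the use of a Riesz product to turn Fourier coefficients into a loss of entropy. The other is to improve a frequency by subtracting a distant translate of it. The use of traces goes back to Erd\H os \cite{Er}. The new step is Lemma \ref{local}, which attaches a frequency to an arbitrary sparse polynomial while avoiding the zeros of the cosine. In the second part, subproducts of conjugates are used as in Milnor's argument \cite{Mi}, and submodularity of entropy as in \cite{BV}.

Section \ref{ent} contains two entropy estimates. We prove Theorems \ref{onepair} and \ref{main} in Section \ref{proofs}, and Theorem \ref{growth} and Corollary \ref{equi} in Section \ref{groups}. The last section records what remains open.

\section{Two entropy estimates}\label{ent}

\subsection{Notation}
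In this paragraph, the next one and Section \ref{proofs}, $\l$ is a unit of degree $d$ and not a root of unity. Constants $C$ and $c$ depend only on $\l$ and may change from line to line. The ring $R=\Z[\l]$ contains $\l^{-1}$.

Split the embeddings $\s$ of $\mathbb Q(\l)$ in $\C$ into sets $\Sigma_+,\Sigma_0,\Sigma_-$, according as $|\s\l|$ is greater than, equal to or less than $1$. The sets $\Sigma_\pm$ are non-empty. Fix $b>1$ such that $|\s\l|\ge b$ on $\Sigma_+$ and $|\s\l|\le b^{-1}$ on $\Sigma_-$. For $*\in\{+,0,-\}$ write $|\a|_*=\max_{\s\in\Sigma_*}|\s\a|$, an empty maximum being $0$. Put
\[
T(\a)=\sum_{\s\in\Sigma_+}\s\a\in\R.
\]
Let $\|x\|$ be the distance from $x$ to $\Z$. Since elements of $R$ have integer trace,
\begin{equation}\label{trace}
\|T(\a)\|\le d\min\{|\a|_+,\ |\a|_-+|\a|_0\}\qquad(\a\in R).
\end{equation}
Finally, set $\varphi(x)=-\log\cos^2(\pi x)$. We will use the elementary bounds
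\begin{equation}\label{phi}
\varphi(x)\le C\|x\|^2\ \text{ if }\|x\|\le\tfrac14,\qquad
\varphi(x)\le2\log\frac1{\|x-\frac12\|}\ \text{ for all }x.
\end{equation}

\subsection{Maximal entropy and Fourier coefficients}
The next proposition extends \cite[Lemma 2.1]{CFMZ2} to arbitrary units.

\begin{proposition}\label{riesz}
Suppose that $h_\l=\log M_\l$. There is $C$ such that, for every non-zero $\a\in R$ and every integer $n\ge C\log(2+\max_\s|\s\a|)$,
\[
\sum_{|j|\le n}\varphi(T(\a\l^j))\ge\frac12\log n-C.
\]
\end{proposition}

\begin{proof}
Put $a=\prod_{|j|\le n}|\cos\pi T(\a\l^j)|$ and $A=2+\max_\s|\s\a|$. It suffices to show that $a^2\le C(\log n)/n$.

Let $V$ be the real space of vectors $(z_\s)\in\C^{\Sigma_+}$ with $z_{\bar\s}=\overline{z_\s}$. Give it the sup norm and the pairing $\langle u,z\rangle=\sum u_\s z_\s$. The natural map $\iota:R\to V$ satisfies $\langle\iota x,\iota y\rangle=T(xy)$. Multiplication by $\l$ acts on $V$ with determinant $\pm M_\l$.

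Let $U$ be uniform on the unit ball of $V$ and independent of $X_n$, and put $Z=\iota X_n+U$. Two values $x,x'$ of $X_n$ compatible with the same value of $Z$ satisfy $|x-x'|_+\le2$, $|x-x'|_-\le C$ and $|x-x'|_0\le n$. As $R$ is a lattice in the Minkowski space, there are at most $Cn^d$ such values. By subadditivity $H(X_n)\ge nh_\l$. Writing $H(Z)$ for differential entropy, we get
\begin{equation}\label{lower}
n\log M_\l\le H(X_n)\le H(Z)+d\log n+C.
\end{equation}

Fix $q$ with $b^q\ge3$, and let $\mathcal K$ be the set of multiples of $q$ in $[n/3,2n/3]$. For $k\in\mathcal K$ put $u_k=\iota(\a\l^{-k})$. Our assumption on $n$ gives $|\mathcal K|\ge cn$ and $|u_k|\le Ab^{-n/3}\le1/(10d)$. Hence $\E e^{2\pi i\langle u_k,U\rangle}\ge1/2$, and
\[
|\E e^{2\pi i\langle u_k,Z\rangle}|\ge\frac12\prod_{i=0}^{n-1}|\cos\pi T(\a\l^{i-k})|\ge\frac a2.
\]
Choose phases $\theta_k$ with $\E\cos(2\pi\langle u_k,Z\rangle+\theta_k)\ge a/2$, and set
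\[
\Psi(z)=\prod_{k\in\mathcal K}\Big(1+\frac a4\cos(2\pi\langle u_k,z\rangle+\theta_k)\Big).
\]
Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, we have $\E\log\Psi(Z)\ge|\mathcal K|a^2/16$.

Fix $\s_0\in\Sigma_+$. The norm of $\a$ is a non-zero integer, so $|\s_0\a|\ge A^{-d}$. Therefore the $\s_0$-coordinate of each $u_k$ has modulus at least $|\s_0\l|^{-n}$. Consecutive moduli differ by a factor of at least $3$. It follows that, apart from the constant term $1$, every frequency $u$ in the expansion of $\Psi$ satisfies $|\l^nu|\ge1/2$.

The variables $\l^{-n}Z$ lie in a ball of $V$ that does not depend on $n$. Choose a non-negative Schwartz function $G$ that is at least $1$ on this ball and whose Fourier transform is supported in $\{|u|\le1/4\}$. Put $G_n(z)=G(\l^{-n}z)$. Then $\int\Psi G_n=\int G_n\le CM_\l^n$. We compare the law of $Z$ with the probability density proportional to $\Psi G_n$. Positivity of relative entropy gives
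\[
H(Z)\le\log\int\Psi G_n-\E\log(\Psi G_n)(Z)\le n\log M_\l+C-cna^2.
\]
Together with \eqref{lower}, this proves the claim.
\end{proof}

\subsection{Random digits}
Now let $K$ be any field, and suppose $\l\in K^\times$ is not a root of unity. Then
\begin{equation}\label{bvn}
H\Big(\sum_{i<n}\xi_i\l^i\Big)\ge c_0\,n\,m(\l).
\end{equation}
For algebraic numbers this follows from \eqref{bv} and subadditivity. Otherwise $\l$ is transcendental over the prime field, and the $2^n$ sums are distinct. We need to allow digits that vary with $i$.

\begin{lemma}\label{digits}
Let $\delta_0,\ldots,\delta_{n-1}$ be i.i.d.\ with finite support in $K^\times$, and independent of the $\xi_i$. Then
\[
H\Big(\sum_{i<n}\xi_i\delta_i\l^i\ \Big|\ \delta_0,\ldots,\delta_{n-1}\Big)\ge\frac{c_0}2\,n\,m(\l).
\]
\end{lemma}

\begin{proof}
For a finitely supported $K$-valued random variable $Y$ and $v\in K$, put $\Delta(Y,v)=H(Y+\xi v)-H(Y)$, where $\xi$ is an independent fair bit. This is the mutual information between $\xi$ and $Y+\xi v$. It therefore cannot increase when an independent variable is added to $Y$; this is the submodularity inequality of \cite{KV}.

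For a fixed sequence $\delta$, let $Y_{\delta,i}=\sum_{j<i}\xi_j\delta_j\l^j$ and $Y_\delta=Y_{\delta,n}$. Then $H(Y_\delta)=\sum_i\Delta(Y_{\delta,i},\delta_i\l^i)$. Let $\delta'$ be a further independent copy of $\delta_0$. Since $\delta_i$ is independent of $\delta_0,\ldots,\delta_{i-1}$, averaging over $\delta$ and $\delta'$ gives
\[
\E H(Y_\delta)=\sum_i\E\,\Delta(Y_{\delta,i},\delta'\l^i)\ge\sum_i\E\,\Delta(Y_\delta,\delta'\l^i).
\]
On the other hand, fix $\delta$ and $\delta'$, and let $Z=\delta'\sum_i\xi'_i\l^i$ with new independent bits $\xi_i'$. By \eqref{bvn} and submodularity,
\[
c_0\,n\,m(\l)\le H(Z)\le H(Y_\delta+Z)\le H(Y_\delta)+\sum_i\Delta(Y_\delta,\delta'\l^i).
\]
Taking expectations yields $c_0\,n\,m(\l)\le2\,\E H(Y_\delta)$.
\end{proof}

\section{Proof of Theorems \ref{onepair} and \ref{main}}\label{proofs}

\subsection{Outline}
By \eqref{trace}, the sequence $T(\a\l^j)$ tends to $0$ as $j\to-\infty$. For large $j$ it lies within about $|\a|_0$ of an integer. The two tails thus contribute only $O(1)$ to the sum in Proposition \ref{riesz} when $n\approx|\a|_0^{-2}$. If the entropy is maximal, the middle part of the sequence must then contribute at least about $\log(1/|\a|_0)$.

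We apply this to a multiple $\a$ of $P(\l)$ whose sequence is far from the integers only near the positions of the monomials of $P$. The middle part then contributes an amount that is nearly logarithmic in the degree of $P$, while $|\a|_0\le|P(\l)|_0$. Some care is needed because $\varphi$ is infinite at $1/2$.

\subsection{A frequency attached to a sparse polynomial}

\begin{lemma}\label{local}
There is $C_1=C_1(\l)\ge4$ with the following property. Let $P\in\Z[x]$ have degree at most $L$ and length at most $N$, with $P(\l)\neq0$. Let $s$ be a positive integer such that
\[
\kappa:=C_1N^4s^22^{-s}\le1/C_1,
\]
and let $I$ be the set of integers in $[-L-C_1Ns,\,C_1s]$. Then there are a non-zero $\a\in R$ and a set $J\subset I$ with $|J|\le C_1N^2s$ such that, with $a_j=T(\a\l^j)$:
\begin{itemize}
\item[(i)] $|\a|_0\le\kappa|P(\l)|_0$. Moreover, $|\a\l^j|_+\le\kappa$ for $j$ to the left of $I$, and $|\a\l^j|_-\le\kappa$ for $j$ to the right of $I$.
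\item[(ii)] $\|a_j\|\le\kappa$ for $j\notin J$.
\item[(iii)] $\|a_j-\frac12\|\ge1/(C_1N^3s^2)$ for $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Sigma_+$ is non-empty, Minkowski's theorem provides a non-zero $\eta_0\in R$ with $|\eta_0|_0\le1/2$. Put $\eta=\eta_0^s$. For a suitable integer $W$ with $s\le W\le Cs$, we have
\begin{equation}\label{eta}
|\eta|_0\le2^{-s},\qquad|\eta\l^k|_+\le2^{-s}\quad(k\le-W),\qquad|\eta\l^k|_-\le2^{-s}\quad(k\ge W).
\end{equation}

Write $P=\sum p_kx^k$ and $x_j=T(\eta P(\l)\l^j)$. Let $J_0$ be the set of $j$ such that $|j+k|<W$ for some $k$ with $p_k\ne0$. It is a union of at most $N$ intervals, each containing fewer than $2W$ integers. By \eqref{trace} and \eqref{eta},
\begin{equation}\label{quiet}
\|x_j\|\le2dN2^{-s}\qquad(j\notin J_0).
\end{equation}

Let $F\ge2$ be the length of the minimal polynomial of $\l$, and set
\[
r=d(2NW+1),\qquad Q=N(2W+r)+2,\qquad\tau=\frac1{4FrQ}.
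\]
Let $J$ be the set of $j$ such that $[j,j+r-1]$ meets $J_0$. Then $|J|\le Q-2\le CN^2s$ and $rQ\le CN^3s^2$. If $C_1$ is large enough, then $J\subset I$ and
\[
2dNrQ2^{-s}\le\kappa\le1/(4F).
\]
In particular, the right side of \eqref{quiet} is at most $\tau$.

Choose $q_0,\ldots,q_{r-1}$ independently and uniformly in $\{1,\ldots,Q\}$, and put
\[
\a=\eta P(\l)\sum_{i<r}q_i\l^i,\qquad\text{so that}\qquad a_j=\sum_{i<r}q_ix_{j+i}.
\]
For every choice, (i) follows from \eqref{eta} by the triangle inequality, and (ii) follows from \eqref{quiet}. The probability that $\a=0$ is at most $1/Q$. We claim that, for each $j$,
\begin{equation}\label{avoid}
\mathbb P\big(\|a_j-\tfrac12\|\le\tau/2\big)\le1/Q.
\end{equation}
Since $|J|+1<Q$, this shows that some choice gives $\a\neq0$ and (iii).

If $\|x_{j+i}\|\le\tau$ for all $0\le i<r$, then $\|a_j\|\le rQ\tau\le1/8$, and the event in \eqref{avoid} is empty. Suppose instead that $\|x_{j+i}\|>\tau$ for some $i$. By the choice of $r$, the interval $[j,j+r-1]$ contains $d$ consecutive integers outside $J_0$, and on them $\|x_k\|\le\tau$. Move from this run towards an index at which $\|x_k\|>\tau$, and stop at the first such index, say $j+i$.

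The sequence $(x_k)$ satisfies the linear recurrence given by the minimal polynomial of $\l$. Its two extreme coefficients are $\pm1$, so the recurrence can be run in either direction modulo $1$. It follows that
\[
\tau<\|x_{j+i}\|\le F\tau.
\]
As $QF\tau\le1/4$, the points $qx_{j+i}$ for $1\le q\le Q$ are at mutual distance greater than $\tau$ in $\R/\Z$. Once the other coefficients are fixed, at most one value of $q_i$ gives $\|a_j-\frac12\|\le\tau/2$. This proves \eqref{avoid}.
\end{proof}

\subsection{Proof of Theorem \ref{onepair}}
Assume for a contradiction that $h_\l=\log M_\l$. We say that a non-zero $\a\in R$ has \emph{type} $(\e,\ell,\vartheta,E)$ if there is an interval $I\ni0$ of at most $\ell$ integers such that, with $a_j=T(\a\l^j)$:
\begin{itemize}
\item[(a)] $|\a|_0\le\e$, while $|\a\l^j|_+\le\e$ to the left of $I$ and $|\a\l^j|_-\le\e$ to the right of $I$;
\item[(b)] $\|a_j-\frac12\|\ge\vartheta$ for $j\in I$, and $\sum_{j\in I}\varphi(a_j)\le E$.
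\end{itemize}
We only consider types in which $\e$ is small in terms of $\l$, $\ell\le\e^{-0.7}$ is an integer, and $\vartheta\le1/4$.

Outside $I$ we have $\|a_j\|\le2d\e$ by \eqref{trace}. All conjugates of $\a$ have modulus at most $2^{C\ell}$, so Proposition \ref{riesz} applies with $n=\lceil\e^{-2}\rceil$. Using \eqref{phi}, we obtain
\begin{equation}\label{cost}
E\ge\log(1/\e)-C.
\end{equation}

Apply Lemma \ref{local} with $P=1$ and $s$ large. This gives an element of type $(\e_0,\ell_0,\vartheta_0,E_0)$ with $\e_0=C_1s^22^{-s}$, $\ell_0\le Cs$, $\vartheta_0=1/(C_1s^2)$ and $E_0<\infty$. We fix $s$ so large that $\e_0$ is small, $\ell_0\le\e_0^{-0.7}$ and $8d\e_0\le\vartheta_0$. The function $\sqrt\varphi$ is Lipschitz on the arc $\|x-\frac12\|\ge\vartheta_0/4$. Hence there is a constant $C'$, depending on $\vartheta_0$, such that
\begin{equation}\label{perturb}
\varphi(x+y)\le1.05\,\varphi(x)+C'\|y\|^2\quad\text{if }\|x-\tfrac12\|\ge\vartheta_0/2\text{ and }\|y\|\le\vartheta_0/4.
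\end{equation}

Suppose that $\a$ has type $(\e,\ell,\vartheta,E)$ with $\e\le\e_0$ and $\vartheta\ge\vartheta_0/2$. Let $\omega$ be a conjugate of $\l$ on the unit circle, or $\omega=1$ if there is none. By Dirichlet's theorem, there is a positive integer $q_0\le\e^{-2}$ with $|1-\omega^{q_0}|\le7\e^2$. Let $q$ be the least multiple of $q_0$ that is at least $\ell$, and put $\a'=\a(1-\l^{-q})\ne0$. As there is at most one pair of conjugates on the circle, $|\a'|_0\le\e|1-\omega^q|$. There are two cases.
\begin{itemize}
\item If $q_0\ge\ell$, then $q\le\e^{-2}$ and $|\a'|_0\le7\e^3$. We put $\e'=\e^{2.9}$.
\item If $q_0<\ell$, then $q\le2\ell$ and $|\a'|_0\le7\ell\e^3\le7\e^{2.3}$. We put $\e'=\e^{2.25}$.
\end{itemize}

Take the smallest interval containing $I\cup(I+q)$, and let $I'$ be obtained by adding $\lceil C\log(1/\e)\rceil$ integers at each end. Then (a) holds for $\a'$, $I'$ and $\e'$. The size $\ell'$ of $I'$ is at most $3\e^{-2}$ in the first case and at most $4\e^{-0.7}$ in the second. In both cases $\ell'\le(\e')^{-0.7}$.

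We have $T(\a'\l^j)=a_j-a_{j-q}$, and at most one of $j$ and $j-q$ lies in $I$. So on each of $I$ and $I+q$, the new sequence is a copy of $\pm(a_j)_{j\in I}$ perturbed by at most $2d\e$ modulo $1$. Elsewhere it lies within $4d\e$ of an integer. By \eqref{phi} and \eqref{perturb}, and since $\ell'\e^2\le3$, the element $\a'$ has type
\[
(\e',\ \ell',\ \vartheta-2d\e,\ 2.1E+C''),
\]
where $C''$ depends only on $\l$ and $\vartheta_0$.

We iterate this step. The total loss in $\vartheta$ is at most $4d\e_0\le\vartheta_0/2$, so the iteration never stops. After $k$ steps, $E\le(E_0+C'')\,2.1^k$ and $\log(1/\e)\ge2.25^k$. For large $k$ this contradicts \eqref{cost}. \qed

\subsection{Proof of Theorem \ref{main}}
Put $\delta=|P(\l)|_0$. By Theorem \ref{onepair}, $\Sigma_0$ is non-empty, so $\delta>0$. We may assume that $\delta\le1$. Choose $s=\lceil C\log(NL)\rceil$ with $C$ so large that $\kappa\le1/(C_1L)$. Let $\a$, $I$ and $J$ be given by Lemma \ref{local}.

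By (i), all conjugates of $\a$ have modulus at most $2^{C(L+Ns)}$. Thus Proposition \ref{riesz} applies with an integer $n$ satisfying
\[
\delta^{-2}\le n\le\delta^{-2}+C(L+Ns).
\]
We bound the sum in that proposition from above, using \eqref{phi}.

By (iii), the indices in $J$ contribute at most $CN^2s\log(2Ns)$. By (ii), those in $I\setminus J$ contribute at most $C\kappa^2(L+Ns)$. If $j$ lies at distance $k\ge1$ from $I$, then (i) and \eqref{trace} give
\[
\|a_j\|\le d\kappa(b^{1-k}+\delta),
\]
and also $\|a_j\|\le\kappa\le1/4$ by (ii). The indices outside $I$ therefore contribute at most
\[
C\kappa^2(1+n\delta^2)\le C\kappa^2(L+Ns).
\]
Since $\kappa\le1/L$, we conclude that
\[
\log(1/\delta)-C\le\frac12\log n-C\le CN^2s\log(2Ns)\le CN^3\log L\,\log\log L.
\]
This is \eqref{dioph}. \qed

\section{Uniform exponential growth in derived length three}\label{groups}

\subsection{Proof of Theorem \ref{growth}}
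We may assume that $1\in S$, since adjoining $1$ does not change $\rho_S$. Write $\Gamma'=[\Gamma,\Gamma]$ and $[s,t]=sts^{-1}t^{-1}$, and let $B=\{[s,t]:s,t\in S\}$. The $\Gamma$-conjugates of the elements of $B$ generate $\Gamma'$. Some such conjugate therefore has a multiplier that is not a root of unity.

Composing $\psi$ with a conjugation of $\Gamma$, we may assume that this conjugate is an element $b_0\in B$. Let $p\in K$ be the fixed point of $\psi(b_0)$, and let
\[
\Lambda=\{x\in\Gamma':\psi(x)p=p\}.
\]
Point stabilizers in $\Aff(K)$ are abelian, so $\Lambda\ne\Gamma'$. Let $\ell\ge0$ be minimal such that $gbg^{-1}\notin\Lambda$ for some $b\in B$ and some $g=s_1\cdots s_\ell$ with $s_i\in S$. Fix such $g$ and $b$.

If $\ell$ is large, a single use of this element is expensive. We compensate by working with $\ell$ conjugates of $\psi$ at once. Put $n=\max\{1,\ell\}$. For $0\le j<n$, define $h_j=s_1\cdots s_j$ and
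\[
\psi_j(x)=\psi(h_j^{-1}xh_j),\qquad x_j=(gh_j)b(gh_j)^{-1},\qquad y_j=h_jb_0h_j^{-1}.
\]

\begin{lemma}\label{slide}
For $0\le i,j<n$ the following hold.
\begin{itemize}
\item[(i)] $\psi_j(y_i)$ fixes $p$, and the multiplier of $\psi_j(y_j)$ is not a root of unity.
\item[(ii)] $\psi_j(x_i)$ fixes $p$ if $i<j$.
\item[(iii)] $\psi_j(x_j)$ does not fix $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\psi_j(y_j)=\psi(b_0)$. If $i\ne j$, then $h_j^{-1}h_i$ has length less than $\ell$. This gives (i), by the minimality of $\ell$. Similarly,
\[
h_j^{-1}gh_i=s_{j+1}\cdots s_\ell\,s_1\cdots s_i
\]
has length less than $\ell$ when $i<j$, which gives (ii).

For $i=j$, the displayed word $g'$ is a rearrangement of the letters of $g$. Exchanging two adjacent letters has the effect
\[
u\,ts\,v=(u[t,s]u^{-1})\,u\,st\,v.
\]
Here $u$ has length at most $\ell-2$, so $u[t,s]u^{-1}\in\Lambda$. It follows that $g'=zg$ with $z\in\Lambda$. Hence $g'bg'^{-1}=z(gbg^{-1})z^{-1}\notin\Lambda$, which is (iii).
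\end{proof}

For $\eta,\epsilon\in\{0,1\}^n$, put
\[
w(\eta)=y_0^{\eta_0}\cdots y_{n-1}^{\eta_{n-1}},\qquad u(\epsilon)=x_{n-1}^{\epsilon_{n-1}}\cdots x_0^{\epsilon_0}.
\]
Consecutive elements $h_j$ differ by one generator, so the conjugating words telescope. Thus $w(\eta)\in S^{6n}$ and $u(\epsilon)\in S^{8n}$.

Changing $\eta_j$ multiplies the multiplier of $\psi_j(w(\eta))$ by a number that is not a root of unity. So for uniformly random $\eta$, this multiplier fails to be a root of unity with probability at least $1/2$. We may therefore fix $w=w(\eta)$ such that the multiplier $\l_j$ of $\psi_j(w)$ is not a root of unity for all $j$ in a set $\mathcal J$ with $|\mathcal J|\ge n/2$. Every $\psi_j(w)$ fixes $p$.

By parts (ii) and (iii) of Lemma \ref{slide},
\[
\psi_j(u(\epsilon))p=\beta_j+\epsilon_j\delta_j,
\]
where $\beta_j$ and $\delta_j\neq0$ depend only on the bits $\epsilon_i$ with $i>j$. Consequently $\psi_j(u(\epsilon)wu(\epsilon)^{-1})$ is the map
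\[
z\mapsto\l_jz+(1-\l_j)(\beta_j+\epsilon_j\delta_j).
\]

Let $\epsilon^0,\ldots,\epsilon^{k-1}$ be independent and uniform in $\{0,1\}^n$, and form the product
\[
Y=\prod_{t=0}^{k-1}u(\epsilon^t)\,w\,u(\epsilon^t)^{-1}\in S^{22nk},
\]
with $t$ increasing from left to right. Then
\[
Y_j:=\psi_j(Y)(0)=(1-\l_j)\sum_{t<k}\l_j^t(\beta_j^t+\epsilon_j^t\delta_j^t),
\]
where $\beta_j^t$ and $\delta_j^t$ are computed from $\epsilon^t$.

Write $E_j=(\epsilon_j^t)_{t<k}$ and $E_{>j}=(E_i)_{i>j}$. The variable $Y_j$ is a function of $Y$, and also a function of $(E_j,E_{>j})$. The chain rule for mutual information gives
\[
\log|S^{22nk}|\ge H(Y)=\sum_jI(Y;E_j\mid E_{>j})\ge\sum_{j\in\mathcal J}H(Y_j\mid E_{>j}).
\]
For fixed $j$, the $\delta_j^t$ are i.i.d. They and the $\beta_j^t$ are determined by $E_{>j}$, which is independent of $E_j$. By Lemma \ref{digits}, the term indexed by $j$ is at least $c_0k\,m(\l_j)/2$. Letting $k\to\infty$, we find
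\[
22n\rho_S\ge\frac{c_0n}4\min_{j\in\mathcal J}m(\l_j).
\]
Each $\l_j$ is a multiplier of $\psi(\Gamma')$, so the theorem follows. \qed

\subsection{Proof of Corollary \ref{equi}}
We use the following result of Breuillard \cite[\S4.2]{Br}, which builds on work of Groves. If a finitely generated metabelian group is not virtually nilpotent, then it has a homomorphism to $\Aff(K)$, for some field $K$, whose image is not virtually nilpotent.

Apply this to $\Gamma'$. The image is non-abelian. It also has a multiplier that is not a root of unity, since otherwise it would be virtually abelian. Theorem \ref{growth} thus applies, and Lehmer's conjecture gives a uniform lower bound for $\rho_S$.

Suppose that $\Gamma$ is polycyclic of Hirsch length $h$. The translations in $\psi(\Gamma')$ form a non-zero finitely generated additive group, stable under multiplication by $\l$. As $\l$ has infinite order, this group is infinite. Hence $K$ has characteristic $0$, and $\l$ is algebraic of degree at most $h$. Dobrowolski's bound \cite{Do} now gives the last assertion.

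For the converse, let $1<M_\l<1.3$. By Smyth's theorem \cite{Sm}, $\l$ is a unit conjugate to $\l^{-1}$. Let $x\mapsto x^*$ be the automorphism of $\Z[\l]$ sending $\l$ to $\l^{-1}$. Let $S$ consist of the four maps
\[
x\mapsto x\pm1,\qquad x\mapsto x^*,\qquad x\mapsto\l x^*.
\]
They generate the group $\Gamma=\Z[\l]\rtimes D_\infty$, which has derived length at most $3$. Its abelianization is finite, because $\Z[\l]/(\l-1)$ is finite. It has exponential growth by \eqref{bv}. Hence $\Gamma'$ is finitely generated and not virtually nilpotent.

Elements of $S^n$ have $O(n)$ possible linear parts. Their translation parts $t$ satisfy $|\s t|\le n\max\{|\s\l|,|\s\l|^{-1}\}^n$ for every embedding $\s$. There are at most $C(\l)n^dM_\l^{2n}$ such $t\in\Z[\l]$, where $d$ is the degree of $\l$. So $\rho_S\le2\log M_\l$, and a uniform lower bound for these groups implies Lehmer's conjecture. \qed

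\section{Open problems}

Suppose that $\l$ has $m$ pairs of conjugates on the unit circle. In the proof of Theorem \ref{onepair}, each step roughly doubles $E$. Dirichlet's theorem then only guarantees that $\log(1/\e)$ is multiplied by about $1+2/m$. The method therefore breaks even at $m=2$ and loses for $m\ge3$. This is only a heuristic, but it suggests that the quartic case is exceptional. In view of Theorem \ref{main}, one might try to prove full dimension conditionally.

\begin{problem}
Is there a Salem number in $(1,2)$ of degree at least eight for which $\dim\mu_\l=1$ follows from natural conjectures on sums of powers of its conjugates?
\end{problem}

Among polycyclic groups of derived length three, Corollary \ref{equi} leaves out exactly those whose commutator subgroup is virtually nilpotent. There no element of $\Gamma'$ can play the part of $w$.

\begin{problem}
Assume Lehmer's conjecture. Is $\rho_S$ bounded away from $0$ for the groups $\Delta\rtimes\Z$ of exponential growth, where $\Delta$ is a crystallographic group with abelian point group?
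\end{problem}

\end{document}
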